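\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathsf E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\br}{\mathbf r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
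\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Ramified moduli spaces as degenerations]
{Moduli spaces of connections of arbitrary ramified type as symplectic degenerations of regular singular moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 53D30, 32G34, 34M35}

\begin{abstract}
For every spectral type we construct a smooth quasi-projective family of moduli spaces of connections on a smooth projective curve, in which the poles may collide, and we give a relative symplectic form on it. The general fiber is a moduli space of regular singular connections, and every collection of formal types, ramified in any way, occurs at a fiber of one of these families. We also construct such a degeneration for parabolic connections with arbitrary exponents.
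\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a complex smooth projective curve of genus $g$, and let $\nabla\colon E\to E\otimes\Omega^1_C(D)$ be a connection of rank $r$ with poles on an effective divisor $D$. Take a point of multiplicity $m$ in $D$, with local coordinate $z$. Over $\CC((z))$ the connection is a successive extension of connections $d+\nu$ on fields $\CC((w))$, where
\[
 w^e=z,\qquad \nu=(c_0+c_1w+\cdots)\,dz/z^m .
\]
The forms $\nu$ are the exponents, and the singularity is ramified if some $e>1$ is needed. Inaba \cite{In16} constructed a smooth moduli space of connections with ramified exponents, and proved that it is symplectic under the genericity assumption $c_1\neq0$. He also expressed the hope of obtaining such spaces as canonical degenerations of regular singular or unramified moduli spaces. The assumption is restrictive. After the scalar term is removed it forces the slope $m-1-1/e$, so it excludes, for example, the slope $1/e$ for all $e\geq3$. Our purpose is to construct the degeneration, with its symplectic form, for all formal types.

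Smooth symplectic moduli spaces of regular singular parabolic connections were constructed in \cite{IIS,In13}. The unramified case was treated by Boalch \cite{Bo}, Biquard and Boalch \cite{BB}, and Inaba and Saito \cite{IS}. Bremer and Sage \cite{BS} treated a class of ramified connections on trivial bundles over $\mathbb P^1$. After \cite{In16}, Inaba \cite{In23} gave a direct proof of non-degeneracy, and Inaba and Komyo \cite{IK} extended the theory to $\lambda$-connections. Both papers keep the assumption $c_1\neq0$.

For singularities of a fixed type there are more general symplectic structures. They are due to Bottacin \cite{Bot} and Markman \cite{Ma} for Higgs bundles, to Pantev and To\"en \cite{PT} in derived geometry, and to Rains \cite{Ra19} in terms of noncommutative surfaces. Our concern is with families in which the poles collide and the formal type changes.

Oshima \cite{Os} conjectured that an equation on $\mathbb P^1$ with unramified singularities is a confluence of Fuchsian equations with the same index of rigidity. Hiroe \cite{Hi} proved this, for all reductive groups, by deforming moduli spaces of unramified connections on the trivial bundle. Hiroe and Yamakawa \cite{HY} treated unramified wild character varieties. In arbitrary genus, unfoldings for generic exponents appear in \cite{In16,In19,In23,IK}. Kawakami \cite{Ka} computed ramified degenerations for four-dimensional Painlev\'e-type equations.

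The main result of this paper is Theorem \ref{thm:main}. To an $\ell$-tuple $\br$ of partitions of $r$ we attach a normal irreducible variety $\cN(\br)$ of \emph{confluent exponents}, flat over the space $C^\ell$ of poles. Over the whole of $\cN(\br)$ we construct a smooth quasi-projective moduli space with a relative symplectic form. Its general fiber parametrizes regular singular connections whose residues are semisimple with multiplicities $\br$. For each fixed polar divisor, the general fiber parametrizes unramified connections. We identify all the fibers, and prove that every collection of formal types occurs for some $\br$.

Theorem \ref{thm:par} gives such a family for parabolic connections with arbitrary exponents, which may be repeated or resonant. That family is constructed only near the given exponent. As a consequence, every irreducible connection on a curve of any genus is a confluence of regular singular connections with the same index of rigidity (Corollary \ref{cor:confluence}). The symplectic moduli spaces of \cite{In16} are special cases of our construction (Proposition \ref{prop:compare}).

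As in \cite{In16}, all local conditions are imposed on the restriction of $\nabla$ to $D$. Section \ref{sec:formal} shows that this suffices for every formal type. Sections \ref{sec:construction}--\ref{sec:symplectic} give a smooth symplectic moduli space for any family of polar parts whose orbits have constant dimension. The essential step, in Section \ref{sec:exponents}, is to find such families. We blow up the total space of $\Omega^1_C(D)$ until a germ of the spectral curve leaves the poles of the canonical $2$-form, as in the work of Kontsevich and Soibelman \cite{KS} and Rains \cite{Ra13}. We then distribute the centers among $\deg D$ copies of the fibers and move these copies apart. The parameter space is a variant of Kleiman's iterated blow-up \cite{Kl}. The idea of separating infinitely near points is that of the Scott deformation of a plane curve; see \cite{JS}.

The appendix shows that two simpler approaches fail. The $2$-form on Inaba's own space is degenerate when $c_1=0$, and there are polar parts which admit no unfolding of constant orbit dimension.

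\section{Formal data of a connection and its polar part}\label{sec:formal}

Put $K=\CC((z))$ and fix compatible roots $z^{1/e}$. An \emph{exponent} of ramification $e$ is a form $(\phi+\mu)dz/z$ with $\phi\in w^{-1}\CC[w^{-1}]$ and $\mu\in\CC$, where $w=z^{1/e}$. It is \emph{primitive} if the $e$ Galois conjugates of $\phi$ are distinct.

\begin{definition}
A \emph{formal datum} of rank $r$ is a sequence $\bnu=(\nu_j,n_j)_{1\leq j\leq s}$. Here the $\nu_j=(\phi_j+\mu_j)dz/z$ are primitive exponents of ramification $e_j$, not necessarily distinct, and the $n_j$ are positive integers with $\sum e_jn_j=r$. We normalize so that $\phi_j=\phi_k$ whenever they are conjugate. Put $w_j=z^{1/e_j}$, $U_j=\CC^{n_j}$ and
\[
 L=\bigoplus_j\CC[[w_j]]\otimes U_j,\qquad
 \nabla_{\bnu}=\bigoplus_j(d+\nu_j),\qquad
 L_k=\ker\Big(L\to\bigoplus_{j\leq k}U_j\Big),
\]
where the last map is evaluation at $w_j=0$. A \emph{normal form} is a connection $(L,\nabla_{\bnu}+J\,dz/z)$ with $J=\bigoplus J_j$ and $J_j\in\End U_j$ nilpotent. It is \emph{non-resonant} if $e_j(\mu_j-\mu_k)\notin\mathbb Z\setminus\{0\}$ whenever $\phi_j=\phi_k$.
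\end{definition}

By the Hukuhara--Turrittin--Levelt theorem \cite{Le}, every connection over $K$ has a lattice which is a non-resonant normal form.

Fix an integer $m\geq1$ with $z^{m-1}\phi_j\in\CC[w_j]$ for all $j$. The \emph{polar part} of a connection, or of a linear map $L\to L\,dz/z^m$, is its reduction modulo $z^m$. Gauge transformations in $GL(L)$ act on polar parts by conjugation.

The endomorphism $\phi=\bigoplus\phi_j$ of $V=L\otimes K$ is semisimple. If $\phi^{(1)},\dots,\phi^{(r)}$ are its eigenvalues, the irregularity of $\End V$ is
\[
 \Irr(\bnu)=\sum_{\alpha,\beta}\max\big(0,-\ord_z(\phi^{(\alpha)}-\phi^{(\beta)})\big).
\]
Give $w_j^b\otimes U_j$ the degree $b/e_j$. Let $\ff^x\subset\End_KV$ be the homogeneous part of degree $x$, and let $\ff^{\geq x}$, $\ff^{>x}$ be the corresponding products. We have $z\End L\subset\ff^{>0}\subset\End L$, and the group $1+\ff^{>0}$ preserves every $L_k$.

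The centralizer $\fc$ of $\phi$ is the sum of the spaces $\Hom(U_k,U_j)((w_j))$ with $\phi_j=\phi_k$. Let $\pr\colon\End_KV\to\fc$ be the orthogonal projection for the trace form. It preserves degrees, and its kernel is the image of $[\phi,\cdot]$. For $0\leq b'<e_k$, let $\varepsilon_{b,b'}\colon\CC((w_k))\to\CC((w_j))$ be the $K$-linear map which sends $w_k^{b'}$ to $w_j^b$ and kills the other members of the basis $1,\dots,w_k^{e_k-1}$. Taking traces against powers of $w_j$ gives, for $X\in\Hom(U_k,U_j)$,
\begin{equation}\label{eq:pr}
 \pr(\varepsilon_{b,b'}\otimes X)=
 \begin{cases} e_j^{-1}w_j^{\,b-b'}X&(\phi_j=\phi_k),\\ 0&(\phi_j\neq\phi_k).\end{cases}
\end{equation}

The following is a form of the classical splitting lemma.

\begin{lemma}\label{lem:split}
Let $A\in\ff^{\geq0}$ and $A'\in\ff^0$ satisfy $\pr(A-A')\in\ff^{>0}$. Let $\mathfrak s$ be either $\fc^{>0}$ or $z\End L$. Then an element of $1+\ff^{>0}$ transforms $\nabla_{\bnu}+A\,dz/z$ into $\nabla_{\bnu}+(A'+S)dz/z$ with $S\in\mathfrak s$.
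\end{lemma}

\begin{proof}
After adjoining a root of $z$, the vectors $z^{-b/e_j}w_j^b$ have degree zero. On them $w_j$ acts as $z^{1/e_j}$ times a cyclic permutation. So $\phi$ is diagonal in a basis of degree zero. Its non-zero differences of eigenvalues have negative order. Hence every $Y\in\ff^x\cap\ker\pr$ equals $[u,\phi]$ for some $u\in\ff^{>x}$.

The operator $(\nabla_{\bnu})_{z\partial_z}$ is the sum of $\phi$ and an operator preserving degrees. Therefore, for $x\geq0$, the transformation $1+u$ changes $A$ by $Y$ modulo $\ff^{>x}$. Both choices of $\mathfrak s$ are graded, and $\pr(\mathfrak s)=\fc^{>0}$ by \eqref{eq:pr}. So we can first make the part of degree zero equal to $A'$, and then move the parts of positive degree into $\mathfrak s$ one at a time. The degrees form a discrete set, so the product of the transformations converges.
\end{proof}

We put $\theta_j=\nu_j+\dfrac{e_j-1}{2e_j}\dfrac{dz}z$, and let $\theta=\bigoplus\theta_j$ act on $L$ by multiplication.

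\begin{proposition}\label{prop:formal}
\begin{enumerate}
\item Let $X\in\fc^{\geq0}$ have degree zero part $X_0$. The polar parts of $\theta+X\,dz/z$ and $\nabla_{\bnu}+X_0\,dz/z$ are conjugate under $1+\ff^{>0}$.
\item A connection over $\CC[[z]]$ whose polar part is conjugate to that of a non-resonant normal form is isomorphic to this normal form.
\item Up to the action of $1+\ff^{>0}$, the following two classes of connections on $L$ coincide:
\begin{enumerate}
\item $\nabla_{\bnu}+A\,dz/z$, where $AL_{k-1}\subset L_k$ for $1\leq k\leq s$ and $AL_s\subset zL$;
\item $\nabla_{\bnu}+X\,dz/z$, where $X=(X_{jk})\in\fc^{\geq0}$ and $X_{jk}(0)=0$ for $j\leq k$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $d_0$ be the connection for which the $w_j^b\otimes U_j$ with $0\leq b<e_j$ are horizontal. Then $d=d_0+\rho\,dz/z$, where $\rho=\bigoplus_j\sum_b(b/e_j)\varepsilon_{b,b}$. By \eqref{eq:pr} we have $\pr\rho=\bigoplus(e_j-1)/2e_j$. Thus
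\[
 d_0+\theta+X\,dz/z=\nabla_{\bnu}+(\pr\rho-\rho+X)\,dz/z .
\]
Apply Lemma \ref{lem:split} with $A'=X_0$ and $\mathfrak s=z\End L$.

(2) The lemma reduces the connection to $\nabla_{\bnu}+(J+S)dz/z$ with $S\in\fc^{>0}$. For $u\in\fc^x$ with $x>0$, the transformation $1+u$ changes $S$ by $-xu-[\bigoplus\mu_j+J,u]$ modulo $\fc^{>x}$. By non-resonance this operator on $\fc^x$ is invertible. So $S$ can be removed degree by degree.

(3) An element $A$ as in (a) lies in $\ff^{\geq0}$. Its part of degree zero is an arbitrary sum $\sum_{j>k}\varepsilon_{0,0}\otimes A_{jk}$. By \eqref{eq:pr}, the projections of these sums are exactly the constant terms allowed in (b). Apply the lemma with $\mathfrak s=\fc^{>0}$ in one direction, and with $\mathfrak s=z\End L$ in the other.
\end{proof}

The connections in (b) are sums of direct images of regular singular parabolic connections, twisted by the forms $\phi_j\,dz/z$. We call them, with the filtration $L_\bullet$, \emph{parabolic of type $\bnu$}. By (a), this is a condition on the polar part alone.

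\begin{corollary}\label{cor:jordan}
Let $\nu_1$ be a primitive exponent, let $w=z^{1/(e_1k)}$, and let $\psi\in\CC[[w]]$ be a unit. The polar part of multiplication by $\theta_1+\psi\,dw$ on $\CC[[w]]$ is conjugate to that of the normal form with datum $(\nu_1,k)$ and a single Jordan block.
\end{corollary}

\begin{proof}
Write $\CC[[w]]=\CC[[w_1]]\otimes\CC^k$, using the basis $1,\dots,w^{k-1}$. Apply (1) to $X=\psi w/(e_1k)$. Then $X_0$ is the action of $X$ on $\CC[w]/(w^k)$, which is regular nilpotent.
\end{proof}

\section{Definition and construction of the moduli space of connections of a given local type}\label{sec:construction}

Let $T$ be a connected reduced quasi-projective scheme, and let $D\subset C\times T$ be a relative effective Cartier divisor. We write $\Omega$ for the sheaf of relative differentials. For a locally free $\cO_D$-module $W$ of rank $r$, put
\[
 \fg=\End_{\cO_D}W,\qquad \fg^*=\fg\otimes_{\cO_D}\Omega(D)|_D .
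\]
These are vector bundles on $T$. They are dual under $\langle A,u\rangle=\res\Tr(Au)$, where $\res$ is the sum of the residues.

\begin{definition}
Let $W=W_0\supset W_1\supset\dots\supset W_p$ be $\cO_D$-submodules with $T$-flat quotients, and let $\Lambda$ be a section of $\fg^*$. At each point of $T$, let $\fq\subset\fg$ be the stabilizer of the filtration, and put $\fn=\fq^\perp$. Let $\beta$ be the alternating form $\langle\Lambda,[u,v]\rangle$ on $\fq$.

We call $\tau=(W,W_\bullet,\Lambda)$ a \emph{local type} if the elements of $\Lambda+\fn$ preserve the filtration. We put
\[
 \delta(\tau)=2\codim\fq+\rank\beta .
\]
The type is \emph{equidimensional} if $\dim\fq$ and $\rank\beta$ are constant on $T$.
\end{definition}

If $p=0$, then $\fn=0$, and $\delta(\tau)$ is the dimension of the conjugacy class of $\Lambda$. Local types on disjoint divisors are combined by taking the direct sum and interleaving the filtrations in any order; $\delta$ is then additive. A formal datum at a point $t$ defines the local type
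\[
 \tau(\bnu)=(L/z^mL,\ L_\bullet/z^mL,\ \nabla_{\bnu}\bmod z^m)
\]
on the divisor $mt$. Here $z\in\cO_{C,t}$ is a uniformizer. For this type, $\Lambda+\fn$ consists of the polar parts of the connections in Proposition \ref{prop:formal}(3)(a).

Until the end of Section \ref{sec:symplectic}, let $\tau$ be equidimensional. Since $T$ is reduced, $\fq$, $\fn$ and
\[
 \fp=\ker\beta=\{u\in\fq\mid[\Lambda,u]\in\fn\}
\]
are subbundles whose formation commutes with base change. As $\fn$ is a $\fq$-bimodule, $\fp$ is a subalgebra. Its unit group $P$ is a smooth affine group scheme over $T$.

Fix an integer $a$ and a function $\lambda$ on $T$ which satisfy the Fuchs relation
\begin{equation}\label{eq:fuchs}
 \lambda a+\res\Tr\Lambda=0 .
\end{equation}
Fix also a \emph{weight} $\balpha=(\alpha_0,\dots,\alpha_p)$, consisting of positive rational numbers with sum $1$. A $\lambda$-connection obeys the rule $\nabla(fv)=\lambda v\otimes df+f\nabla v$.

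\begin{definition}
A \emph{connection of type $\tau$} over a $T$-scheme $S$ is a triple $(E,\nabla,l_\bullet)$ such that
\begin{enumerate}
\item[(i)] $E$ is a vector bundle on $C\times S$ of rank $r$ and of degree $a$ on the fibers;
\item[(ii)] $\nabla\colon E\to E\otimes\Omega(D_S)$ is a relative $\lambda$-connection;
\item[(iii)] $l_\bullet$ is a filtration of $E|_{D_S}$, and \'etale locally on $S$ there is an isomorphism $(E|_{D_S},l_\bullet)\cong(W,W_\bullet)_S$ which carries $\nabla|_{D_S}$ into $\Lambda+\fn$.
\end{enumerate}
An isomorphism as in (iii) is an \emph{adapted frame}. Put $E_k=\ker(E\to E|_{D_S}/l_k)$. The triple is \emph{$\balpha$-stable} if, on each geometric fiber,
\[
 \frac{\sum_k\alpha_k\deg(F\cap E_k)}{\rank F}<\frac{\sum_k\alpha_k\deg E_k}{r}
\]
for every $\nabla$-invariant subbundle $0\neq F\subsetneq E$.
\end{definition}

This is the usual parabolic stability, with the $\alpha_k$ being the gaps between successive parabolic weights. For $p=0$ it is slope stability.

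\begin{theorem}\label{thm:exist}
The \'etale sheafification of the functor of isomorphism classes of $\balpha$-stable connections of type $\tau$ is represented by a quasi-projective $T$-scheme $M^{\balpha}(\tau,a)$.
\end{theorem}

\begin{proof}
We use Simpson's theorem \cite[Theorem 4.7]{Si}. Let $\mathcal R$ be a sheaf of rings of differential operators on $C\times T$ over $T$. Then the stable $\mathcal R$-modules with a given Hilbert polynomial have a quasi-projective moduli scheme. It carries a universal module \'etale locally, and represents the \'etale sheafification of the moduli functor.

Let $\mathcal D$ be the ring whose modules are the $\lambda$-connections with poles on $D$. It is generated by $\cO$ and $\Omega(D)^\vee$, and $\cO(-D)\mathcal D$ is a two-sided ideal. Choose $n$ with all $n\alpha_k$ integral, and divide $n\times n$ matrices into blocks of sizes $n\alpha_0,\dots,n\alpha_p$. Let $\mathcal R\subset M_n(\mathcal D)$ consist of the matrices whose blocks below the diagonal have entries in $\cO(-D)\mathcal D$. Put
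\[
 \mathcal R_0=\cO,\qquad
 \mathcal R_1=(\mathcal R\cap M_n(\cO))+\Omega(D)^\vee\cdot1,\qquad
 \mathcal R_i=(\mathcal R_1)^i .
\]
This filtration is exhaustive and coherent, it is generated in degree one, and $[\cO,\mathcal R_i]\subset\mathcal R_{i-1}$. So Simpson's axioms hold.

The matrix units decompose an $\cO$-locally free $\mathcal R$-module as $\bigoplus E_k^{\oplus n\alpha_k}$. Here $E_0\supset\dots\supset E_p\supset E_0(-D)$ is a chain of $\lambda$-connections. The maps in the chain are injective on the fibers, because their cyclic compositions are multiplication by an equation of $D$. The saturated submodules are the $\bigoplus(F\cap E_k)^{\oplus n\alpha_k}$ with $F$ an invariant subbundle. So stability of the module is $\balpha$-stability. We obtain a quasi-projective moduli scheme $Y$ of $\balpha$-stable filtered $\lambda$-connections with the prescribed degrees.

Over an \'etale cover $Y'$ of $Y$ with a universal family, the adapted frames form a scheme $Y''$ of finite type. The group $P$ acts freely on $Y''$. Two adapted frames differ by a unit $u$ of $\fq$ with $u(\Lambda+\fn)u^{-1}=\Lambda+\fn$, that is, by an element of $P$. So the algebraic space $Y''/P$ maps to $Y'$ by a monomorphism of finite type. Such a map is separated and quasi-finite, hence quasi-affine. It therefore descends to a quasi-affine morphism $M^{\balpha}(\tau,a)\to Y$ of finite type.
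\end{proof}

\section{Smoothness and dimension of the moduli space}\label{sec:smooth}

This section proves the following statement.

\begin{theorem}\label{thm:smooth}
The morphism $M^{\balpha}(\tau,a)\to T$ is smooth of relative dimension $2r^2(g-1)+2+\delta(\tau)$.
\end{theorem}

Take a closed point $(E,\nabla,l_\bullet)$ and an adapted frame. Define subsheaves of $\mathcal End\,E$ and $\mathcal End\,E\otimes\Omega(D)$ by
\begin{align*}
 \cF^0&=\{u\mid u|_D\in\fp\},& \cF^1&=\{v\mid v|_D\in\fn\},\\
 \cG^0&=\{u\mid u|_D\in\fq\},& \cG^1&=\{v\mid v|_D\in\fp^\perp\}.
\end{align*}
They do not depend on the frame. With the differential $u\mapsto[\nabla,u]$ they form complexes $\cF^\bullet\subset\cG^\bullet$. For a covering $C=U_0\cup U_1$, a $1$-cocycle is a triple $(u,v_0,v_1)$ with $v_1-v_0=[\nabla,u]$. The cup product and the trace give the pairing
\begin{equation}\label{eq:omega}
 \omega\big((u,v_0,v_1),(u',v_0',v_1')\big)=[\Tr(uv_1'-v_0u')]\in H^1(C,\Omega)=\CC .
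\end{equation}

\begin{proposition}\label{prop:dual}
The pairing $\omega$ is non-degenerate on $\mathbf H^1(\cF^\bullet)$. Moreover $\mathbf H^0(\cF^\bullet)=\CC$, and the trace $\mathbf H^2(\cF^\bullet)\to H^1(C,\Omega)$ is an isomorphism.
\end{proposition}

\begin{proof}
The trace form identifies $\cG^{1-i}$ with $(\cF^i)^\vee\otimes\Omega$. By Serre duality and the five lemma, $\mathbf H^k(\cF^\bullet)$ is dual to $\mathbf H^{2-k}(\cG^\bullet)$. The quotient $\cG^\bullet/\cF^\bullet$ is the map
\[
 \fq/\fp\longrightarrow\fp^\perp/\fn=(\fq/\fp)^*
\]
defined by $\beta$, which is bijective. So $\cF^\bullet\to\cG^\bullet$ is a quasi-isomorphism. Finally, $\mathbf H^0(\cG^\bullet)=\CC\cdot\mathrm{id}$ by stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $R\to R/\mathfrak a$ be a small extension of Artinian local $\CC$-algebras over $T$. Take a stable connection of type $\tau$ over $R/\mathfrak a$. Since $C$ is a curve, its bundle lifts to a bundle $\tilde E$ over $R$. We also lift an adapted frame.

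Locally on $C$, the $\lambda$-connection lifts with polar part in $\Lambda+\fn$. The differences of the local lifts define a class in $H^1(\cF^1)\otimes\mathfrak a$. We may change $\tilde E$, with its $P$-torsor of frames, by any class in $H^1(\cF^0)\otimes\mathfrak a$. So the obstruction to lifting lies in $\mathbf H^2(\cF^\bullet)\otimes\mathfrak a$.

The trace of this obstruction lies in $H^1(C,\Omega)\otimes\mathfrak a\subset H^1(C_R,\Omega)=R$. It is the obstruction to a $\lambda$-connection on $\det\tilde E$ with polar part $\Tr\Lambda$. Up to sign this equals $\lambda a+\res\Tr\Lambda$, which is zero by \eqref{eq:fuchs}. By Proposition \ref{prop:dual} the obstruction vanishes, so the morphism is smooth.

The same description of the lifts identifies the tangent space of a fiber with $\mathbf H^1(\cF^\bullet)$. Its dimension is
\[
 2+\chi(\cF^1)-\chi(\cF^0)=2+r^2(2g-2)+\dim\fn+\dim\fg/\fp ,
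\]
and $\dim\fn+\dim\fg/\fp=\delta(\tau)$.
\end{proof}

\section{Symplectic form on the moduli space}\label{sec:symplectic}

Applied to \'etale local universal families, \eqref{eq:omega} defines an algebraic pairing $\omega$ on the relative tangent bundle.

\begin{theorem}\label{thm:symp}
The pairing $\omega$ is a relative symplectic form on $M^{\balpha}(\tau,a)$ over $T$.
\end{theorem}

\begin{proof}
Non-degeneracy is Proposition \ref{prop:dual}. The moduli space is reduced, so skew-symmetry and closedness can be checked on a small polydisc $S$ in a fiber. We use a contour formula of the kind found in \cite{Kr}.

Let $U_1$ be a disc around a point $x_0$, disjoint from $D$, and put $U_0=C\setminus\{x_0\}$. By the Oka--Grauert principle, the universal bundle is holomorphically trivial on each $U_i\times S$. We may assume that the trivialization on $U_0\times S$ restricts to an adapted frame. Indeed, after shrinking $S$, a map from $S$ to the connected group $GL_r(\cO_D)$ is a product of exponentials, and so it extends to $U_0\times S$.

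Write $\nabla=\lambda d+A_i$ on $U_i$, so that $A_0=GA_1G^{-1}-\lambda\,dG\,G^{-1}$ for the transition matrix $G$. Let $d_S$ be the differential on $S$, and put $\varrho=d_SG\,G^{-1}$. A tangent vector $\xi$ is represented by
\[
 u=\varrho(\xi),\qquad v_0=\xi A_0,\qquad v_1=v_0+\lambda\,du+[A_0,u].
\]
Let $\oint$ denote integration around $x_0$. Up to a constant factor,
\[
 \omega(\xi,\xi')=\oint\Tr\big(uv_0'-v_0u'-A_0[u,u']\big)+\lambda\oint\Tr(u\,du').
\]
This is skew-symmetric. Since $d_S\varrho=\varrho\wedge\varrho$, the first term is the exact form $-d_S\oint\Tr(A_0\varrho)$. In a coordinate $z$ on $U_1$, the second term is the form $\frac\lambda2\oint\Tr(\varrho\wedge\partial_z\varrho)\,dz$. Its differential is $-\frac\lambda6\oint\partial_z\Tr(\varrho\wedge\varrho\wedge\varrho)\,dz=0$.
\end{proof}

We now compare with \cite{In16}. An exponent in that paper gives forms $\nu_j=(c_{j,0}+c_{j,1}w_j+\cdots)dz/z^m$ at each pole, with $w_j^{e_j}=z$ and $\sum e_j=r$. If some $e_j\geq2$, then $m\geq2$. Let $\tau$ be given at this pole by $W=\bigoplus_j\CC[w_j]/(z^m)$, filtered by the partial sums $\bigoplus_{j\geq k}$, and by the polar part of $\bigoplus(d+\nu_j)$.

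\begin{proposition}\label{prop:compare}
Assume that $c_{j,1}\neq0$ whenever $e_j\geq2$. Then, for corresponding weights, $M^{\balpha}(\tau,a)$ is isomorphic to the moduli space of \cite[Theorem 2.1]{In16} with this exponent. The $2$-forms agree up to sign.
\end{proposition}

\begin{proof}
Here $\fn$ consists of the strictly block triangular polar parts. So an adapted frame exists exactly when each graded piece is isomorphic to the polar part of $d+\nu_j$. By \cite[Proposition 1.3]{In16}, this holds if the piece has a $\nu_j$-ramified structure in the sense of \cite[Definition 1.2]{In16}. Conversely, the model has a standard ramified structure.

This structure is unique. The case $e_j=1$ is clear. Otherwise, the operator $y=z^m\overline\nabla/dz-c_{j,0}$ on $\CC[w_j]/(z^m)$ raises the $w_j$-adic order by exactly one. Its invariant subspaces are thus determined by their dimensions. In the notation of \cite{In16}, this determines the submodules $V_k$, their quotients $L_k$, and the maps between these quotients. The action of $w_j$ on $L_k$ is also determined, since $y$ acts there as a prescribed uniformizer.

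Transporting the standard structure by adapted frames therefore gives a bijective morphism to Inaba's space. Both spaces are smooth, by Theorem \ref{thm:smooth} and \cite[Theorem 3.1]{In16}. They have the same dimension, because the blocks are cyclic and so $\delta(\tau)=(r^2-r)\deg D$. Hence the morphism is an isomorphism. Our complex $\cF^\bullet$ is a subcomplex of the tangent complex of \cite{In16}, and both forms are given by \eqref{eq:omega} up to sign.
\end{proof}

\begin{remark}\label{rem:companion}
Replace each block of $\Lambda$ by the companion matrix of its characteristic polynomial over $\CC[z]/(z^m)$. For generic exponents this does not change the type up to isomorphism. The centralizer of a companion matrix is free of rank $e_j$, so the new type is equidimensional over the whole space of exponents of \cite{In16}. The symplectic spaces of \cite{In16} thus belong to a smooth symplectic family over all exponents. This family has only cyclic blocks. To reach every formal type we need the construction of the next section.
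\end{remark}

\section{The space of confluent exponents and the unfolding of polar parts}\label{sec:exponents}

Fix a map $\kappa\colon\{1,\dots,N\}\to\{1,\dots,\ell\}$. Let $B_0=C^\ell$, with tautological sections $c_1,\dots,c_\ell$ and divisor $D=\sum c_q$. Let $\pi\colon X_0\to C\times B_0$ be the total space of $\Omega(D)$, and put $Q_{0,q}=\pi^*(c_q)$. The surfaces of the family $X_0\to B_0$ carry a tautological meromorphic $1$-form $\vartheta$.

We define smooth families of surfaces $X_i\to B_i$ inductively. Put $B_i=Q_{i-1,\kappa(i)}$. Let $X_i$ be the blow-up of $X_{i-1}\times_{B_{i-1}}B_i$ along the diagonal section $p_i$, with exceptional divisor $\sE_i$. Let $Q_{i,q}$ be the pull-back of $Q_{i-1,q}$, minus $\sE_i$ if $q=\kappa(i)$. This divisor is effective, since $p_i$ lies in $Q_{i-1,\kappa(i)}$. It is contained in $\pi^*(c_q)$, so it is a relative Cartier divisor and is flat over $B_i$.

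We write $B$, $X$, $Q_q$ for the objects at the last stage, and put $Q=\sum Q_q$. The symbol $\sE_i$ also denotes the total transform. On each surface $X_b$ we have
\begin{equation}\label{eq:div}
 \pi^*(c_q)=Q_q+\sum_{\kappa(i)=q}\sE_i,\qquad \operatorname{div}(d\vartheta)=-Q .
\end{equation}
The same formulas hold at every intermediate stage.

Where the $c_q$ are distinct, $Q_{i,q}$ is the strict transform of the fiber over $c_q$. The residue identifies it with $\mathbb A^1$. So over this open subset of $C^\ell$, the scheme $B$ is the product with $\mathbb A^N$, with coordinates $y_1,\dots,y_N$. Let $B^{\rm reg}$ be the part of this product where the $y_i$ with the same value of $\kappa(i)$ are distinct.

Call $b\in B$ \emph{free} if $\pi\colon X_{i-1,b}\to C$ is smooth at $p_i$ for every $i$. This is an open condition. It implies that all fibers of the maps $X_{i,b}\to C$ are reduced.

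\begin{lemma}\label{lem:B}
The scheme $B$ is a normal irreducible quasi-projective variety, flat over $C^\ell$. The free points are dense in every fiber of $B\to C^\ell$.
\end{lemma}

\begin{proof}
Each $B_i\to B_{i-1}$ is a flat quasi-projective family of curves on smooth surfaces. So $B$ is Cohen--Macaulay and flat over $C^\ell$. Its generic fiber is $\mathbb A^N$, so it is integral.

Over a free point of $B_{i-1}$, the curve $Q_{i-1,\kappa(i)}$ lies in a reduced fiber of $\pi$. So all but finitely many of its points are free. Flat maps are open, and the density follows by induction on $i$. At a free point each $Q_{i-1,\kappa(i)}$ is smooth at $p_i$, so $B\to C^\ell$ is smooth there. It is also smooth where the $c_q$ are distinct. Hence $B$ is regular in codimension one, and so it is normal.
\end{proof}

A \emph{branch} over $b\in B$ is a germ $\Sigma$ of a smooth algebraic curve in $X_b\setminus Q$, at a point over $D_b$, which is not contained in a fiber of $\pi$. For a finite disjoint union $\Sigma$ of branches, put $W_\Sigma=\cO_\Sigma\otimes_{\cO_C}\cO_{D_b}$. Multiplication by $\vartheta$ is a polar part $\Theta_\Sigma$ on $W_\Sigma$.

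At a point of multiplicity $m$ in $D_b$, write $\vartheta=y\,dz/z^m$. A branch over this point is parametrized by $z=w^e$, $y=y(w)$. The conjugates $y^{(1)},\dots,y^{(e)}$ of $y(w)$ are distinct, since $X_b\to X_{0,b}$ is an isomorphism outside the fibers over $D_b$.

\begin{lemma}\label{lem:hom}
Let $\Sigma$, $\Sigma'$ be branches over the same point, either equal or disjoint. Put $h=\sum_i(\Sigma\cdot\sE_i)(\Sigma'\cdot\sE_i)$. Then
\begin{equation}\label{eq:h}
 h=\begin{cases}
 \sum_{\alpha,\beta}\ord_z(y^{(\alpha)}-y'^{(\beta)})&(\Sigma\neq\Sigma'),\\[2pt]
 \sum_{\alpha\neq\beta}\ord_z(y^{(\alpha)}-y^{(\beta)})+me-e+1&(\Sigma=\Sigma').
 \end{cases}
\end{equation}
The space of homomorphisms $(W_\Sigma,\Theta_\Sigma)\to(W_{\Sigma'},\Theta_{\Sigma'})$ has dimension at most $h$.
\end{lemma}

\begin{proof}
The function $\chi=\prod_\alpha(y-y^{(\alpha)})$ has divisor $\Sigma+\sum(\Sigma\cdot\sE_i)\sE_i$ near the fiber. Its order on a disjoint branch $\Sigma'$ gives the first formula.

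The form $dy\wedge dz/\chi$ has divisor $-\Sigma+\sum(1-\Sigma\cdot\sE_i)\sE_i$, where the sum runs over the centers above our point. Its residue along $\Sigma$ is $dz/\partial_y\chi$. By \eqref{eq:div} we have $\sum_i\Sigma\cdot\sE_i=me$. Comparing orders on $\Sigma$ gives
\[
 e-1-\sum_{\alpha\neq\beta}\ord_z(y^{(\alpha)}-y^{(\beta)})=me-h,
\]
which is the second formula.

The $\CC[[z]]$-dual of $\CC[[w]]$ is free of rank one over $\CC[[w]]$. So $\Hom_{\CC[[z]]}(\CC[[w]],\CC[[w']])$ is free of rank one over $R=\CC[[w,w']]/(w^e-w'^{e'})$. The commutator with $y$ acts on it as $\Delta=y'(w')-y(w)$. The dimension to be bounded is that of the kernel of $\Delta$ on $R/z^mR$, which equals $\dim R/(\Delta,z^m)$.

If $\Sigma\neq\Sigma'$, then $\dim R/(\Delta)$ is the order of the determinant of $\Delta$ over $\CC[[z]]$, and this is $h$. If $\Sigma=\Sigma'$, there is an exact sequence
\[
 0\to\CC[[w,w']]\Big/\Big(\frac{w'^e-w^e}{w'-w},\frac{\Delta}{w'-w}\Big)\to R/(\Delta)\to\CC[[w]]\to0 .
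\]
Intersecting with the $e-1$ lines $w'=\zeta w$, where $\zeta^e=1\neq\zeta$, shows that the first term has length $\sum_{\alpha\neq\beta}\ord_z(y^{(\alpha)}-y^{(\beta)})-(e-1)$. The last term has length $me$ modulo $z^m$. The sum of these lengths is $h$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\Sigma_1,\dots,\Sigma_k$ be disjoint branches over $b$. There is a normal irreducible affine variety $T$, \'etale over $B\times\mathbb A^k$, with a point $o$ over $(b,0)$, and there are subschemes $Z_\gamma\subset X_T$, finite and flat over $D_T$, with the following properties.
\begin{enumerate}
\item For $x\in T$, the fiber $Z_{\gamma,x}$ is cut out by $D_x$ on a union $\Sigma_{\gamma,x}$ of branches. All these branches are disjoint, and $\Sigma_{\gamma,o}=\Sigma_\gamma$.
\item The scheme $Z_\gamma\cap\sE_i$ is finite and flat over $T$, of degree $\Sigma_\gamma\cdot\sE_i$.
\item Over $B^{\rm reg}$, the residue of $\Theta_{\Sigma_{\gamma,x}}$ at $c_q$ is semisimple. Its eigenvalues are the $y_i$ with $\kappa(i)=q$, with multiplicities $\Sigma_\gamma\cdot\sE_i$.
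\item If $x$ is general in a fiber of $T\to B$, each branch of $\Sigma_{\gamma,x}$ crosses a component of a fiber of $\pi$ transversally at a general point.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a local equation of $\Sigma_\gamma$ to a function $u_\gamma$ on an open subset of $X$. After shrinking this subset, the map $(\pi,u_\gamma)$ to $C\times B\times\mathbb A^1$ is quasi-finite. Over each point of $B$ it is a quasi-finite map of smooth surfaces. So it is flat, by the fiberwise criterion.

Let $\epsilon_\gamma$ be the coordinates of $\mathbb A^k$. The subscheme $\{u_\gamma=\epsilon_\gamma\}\cap\pi^{-1}(D)$ is quasi-finite and flat over $D\times\mathbb A^k$. On a connected affine \'etale neighborhood $T$ of $(b,0)$, it has an open and closed part $Z_\gamma$ which is finite over $T$ and whose only point over $o$ is the origin of $\Sigma_\gamma$. By Lemma \ref{lem:B}, $T$ is normal, hence irreducible. Since $Z_\gamma$ is finite, (1) holds after shrinking $T$.

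We have $\sE_i\subset\pi^{-1}(D)$. So $Z_\gamma\cap\sE_i$ is a finite scheme defined locally by two equations in a smooth family of surfaces, and is therefore flat. This gives (2).

Over $B^{\rm reg}$ the $\sE_i$ are disjoint. By \eqref{eq:div}, $Z_{\gamma,x}$ is then the disjoint union of the schemes $Z_{\gamma,x}\cap\sE_i$. On the $i$-th of them the residue of $\vartheta$ is the constant $y_i$. This gives (3).

Finally, $u_\gamma$ is non-constant on each fiber component which meets its domain. So (4) holds for general $\epsilon_\gamma$.
\end{proof}

\begin{definition}
A \emph{spectral type} is a tuple $\br=(\br^1,\dots,\br^\ell)$ of partitions of $r$. List the parts of $\br^1$ in decreasing order, then those of $\br^2$, and so on, as $r_1,\dots,r_N$. Put $\kappa(i)=q$ if $r_i$ comes from $\br^q$.

A \emph{spectral germ} over $b\in B$ is a disjoint union $\Sigma$ of branches with $\Sigma\cdot\sE_i=r_i$ for all $i$. A \emph{confluent exponent} is a point of $B$ which admits a spectral germ. We denote the set of these points by $\cN(\br)$.
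\end{definition}

By Lemma \ref{lem:move}, $\cN(\br)$ is open in $B$. It contains $B^{\rm reg}$, where one takes $r_i$ germs transversal to $\sE_i$. By \eqref{eq:div}, the $\cO_{D_b}$-module $W_\Sigma$ of a spectral germ is free of rank $r$.

\begin{proposition}\label{prop:unfold}
Let $\Sigma$ be a spectral germ over $b$. Apply Lemma \ref{lem:move} to its branches, and let $\Theta$ be multiplication by $\vartheta$ on $W=\bigoplus\cO_{Z_\gamma}$.
\begin{enumerate}
\item Near $o$, the local type $(W,\Theta)$, with $p=0$, is equidimensional with $\delta=\ell r^2-\sum r_i^2$.
\item At each point of $D_b$, the polar part $\Theta_\Sigma$ is conjugate to that of a normal form which depends only on $b$. If $b$ is free, this normal form is a sum of connections of rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $B^{\rm reg}$ the centralizer of $\Theta$ has dimension $\sum r_i^2$, by Lemma \ref{lem:move}(3). Summing Lemma \ref{lem:hom} over pairs of branches shows that its dimension at $o$ is at most $\sum r_i^2$. This dimension is upper semicontinuous and $T$ is irreducible. So it is constant near $o$.

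(2) Shrink $T$ so that (1) holds and $W$ has a frame. Let $\xi$ be a vector field tangent to the fibers of the smooth map $T\to B$. Over $B^{\rm reg}$ the conjugacy class of $\Theta$ is constant on these fibers, so $\xi\Theta\in[\fg,\Theta]$ there. By (1), $[\fg,\Theta]$ is a subbundle of $\fg^*$. Hence $\xi\Theta=[u,\Theta]$ on all of $T$, with $u$ regular. Integrating this equation shows that the conjugacy class is locally constant on every fiber of $T\to B$.

By Lemma \ref{lem:move}(4), we may therefore assume that each branch of $\Sigma$ crosses a fiber component $G\not\subset Q$ transversally at a general point. Such a $G$ is exceptional, so it is an integral combination of the $\sE_i$. The number $\Sigma\cdot G$ of branches on $G$ is thus determined by $\br$.

Near a general point of $G$, take coordinates $(w,v)$ with $z=w^e$ and $G=\{w=0\}$. Write $\vartheta=f(w,v)\,dw$. The form $d\vartheta=\partial_vf\,dv\wedge dw$ is holomorphic and nowhere zero. Consequently
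\[
 \vartheta=\theta_G+\psi(w,v)\,dw ,
\]
where $\theta_G$ is an exponent independent of $v$, the function $\psi$ is holomorphic, and $\psi(0,v)$ is non-constant. Up to conjugation, $\theta_G$ depends only on $G$. Moving the branches slightly, we may assume that $\psi$ is a unit on each of them.

The exponent $\theta_G$ is the pull-back of a primitive exponent in a variable $w^k$. So Corollary \ref{cor:jordan} identifies the polar part of the branch with that of a normal form depending only on $G$. If $b$ is free, the fibers are reduced, so $e=1$.
\end{proof}

It remains to realize prescribed exponents by branches. Let $I\subset C$ be finite, with positive integers $m_t$ for $t\in I$. Let $(c_1,\dots,c_\ell)$ list each $t$ exactly $m_t$ times. Let $q(t)$ be the largest $q$ with $c_q=t$.

\begin{proposition}\label{prop:realize}
Let $(\theta_\gamma)$ be a finite family of exponents. Assume that $\theta_\gamma$ is attached to a point $t_\gamma\in I$, has variable $w_\gamma$, and that $z^{m_{t_\gamma}}\theta_\gamma/dz$ is holomorphic. Then there are a map $\kappa$, a point $b\in B$ over $(c_q)$, and disjoint branches $\Sigma_\gamma$ over $b$ with the following properties.
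\begin{enumerate}
\item The branch $\Sigma_\gamma$ has parameter $w_\gamma$, and $\vartheta|_{\Sigma_\gamma}=\theta_\gamma+v_\gamma\,dw_\gamma$ with $v_\gamma\in\CC^\times$. Every $\sE_i$ meets some $\Sigma_\gamma$.
\item If $p_{i'}$ is infinitely near to $p_i$, then $\kappa(i')\geq\kappa(i)$.
\item Suppose that the $\theta_\gamma$ at each point are pairwise non-conjugate as Puiseux forms in $z$. Then for each $\gamma$ there is an index $i(\gamma)$ with $\kappa(i(\gamma))=q(t_\gamma)$, with $\Sigma_\gamma\cdot\sE_{i(\gamma)}=1$, and with $\Sigma_{\gamma'}\cdot\sE_{i(\gamma)}=0$ for $\gamma'\neq\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the surfaces over the point $(c_q)$. Define a map $f_\gamma$ from a neighborhood of the line $\{w_\gamma=0\}$ in the $(w_\gamma,v)$-plane to $X_0$ by $\vartheta=\theta_\gamma+v\,dw_\gamma$. Then
\begin{equation}\label{eq:chart}
 f_\gamma^*\,d\vartheta=dv\wedge dw_\gamma .
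\end{equation}

Suppose that $X_i$ has been constructed, and put $Q^{(i)}=\sum_qQ_{i,q}$. The map $f_\gamma$ lifts to $X_i$ at the general point of the line. Assume that, for some $\gamma$, the line is mapped into $Q^{(i)}$. We claim that it is then contracted to a point. Otherwise it dominates a component of $Q^{(i)}$, of multiplicity $k\geq1$, with some ramification index $n\geq1$. The order of $f_\gamma^*d\vartheta$ along the line would be $n-1-kn<0$, contrary to \eqref{eq:chart}.

Take this point as $p_{i+1}$, and let $\kappa(i+1)$ be the \emph{smallest} $q$ with $p_{i+1}\in Q_{i,q}$. This rule gives (2). The sum over $\gamma$ of the orders of $f_\gamma^*Q^{(i)}$ along the lines is non-negative and drops at each step. So the process stops.

At the end, the general point of each line is mapped outside $Q$. By \eqref{eq:div} and \eqref{eq:chart}, $f_\gamma$ is \'etale there. For general $v_\gamma$, the images of the curves $v=v_\gamma$ are therefore disjoint branches, and (1) holds.

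For (3), note first that
\begin{equation}\label{eq:mono}
 Q_{i,q}\leq Q_{i,q'}\qquad\text{if }q<q'\text{ and }c_q=c_{q'}.
\end{equation}
This holds for $i=0$. It is preserved by each blow-up, because $p_{i+1}\notin Q_{i,q}$ for $q<\kappa(i+1)$.

The line $\{w_\gamma=0\}$ dominates a fiber component which is not in $Q$. This is the strict transform of the exceptional curve of some center $p=p_{i(\gamma)}$. Since $f_\gamma$ is \'etale, $\Sigma_\gamma\cdot\sE_{i(\gamma)}=1$. The divisor $Q^{(i(\gamma)-1)}$ has multiplicity one at $p$, as otherwise the exceptional curve would lie in $Q$. So $p$ lies on only one of the $Q_{i(\gamma)-1,q}$, and \eqref{eq:mono} gives $\kappa(i(\gamma))=q(t_\gamma)$.

The fiber of $\pi$ has normal crossings. So there are analytic coordinates $(x_1,x_2)$ at $p$ with $Q^{(i(\gamma)-1)}=\{x_1=0\}$ and $z=x_1^{n}x_2^{n'}$, where $n\geq1$ and $n'\geq0$. Write $\vartheta=\eta\,dz/z$ with a Laurent series $\eta=\sum\eta_{kk'}x_1^kx_2^{k'}$. Then
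\[
 d\vartheta=\sum(kn'-k'n)\,\eta_{kk'}\,x_1^kx_2^{k'}\,\frac{dx_1\wedge dx_2}{x_1x_2}
\]
is a holomorphic multiple of $dx_1\wedge dx_2/x_1$. So every monomial of $\eta$ has either $kn'=k'n$, or $k\geq0$ and $k'\geq1$. The monomials of the first kind are powers of the root $z^{1/\gcd(n,n')}$ of $z$. Thus $\eta$ is a fixed polynomial in the inverse of this root, plus a holomorphic function vanishing at $p$.

It follows that all branches whose images pass through $p$ have conjugate exponents. By assumption $\Sigma_\gamma$ is the only such branch, which proves (3).
\end{proof}

\section{Moduli space of connections of arbitrary ramified type as a degeneration}\label{sec:main}

In this section $\lambda=1$. On a base mapping to $C^\ell$, let $\sigma$ be the scalar polar part with a simple pole of residue $1$ at $c_1$. To \emph{normalize} a local type is to replace $\Lambda$ by
\begin{equation}\label{eq:normalize}
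 \Lambda-r^{-1}(\lambda a+\res\Tr\Lambda)\,\sigma .
\end{equation}
This enforces the Fuchs relation and does not change $\fq$ or $\beta$.

\begin{theorem}\label{thm:main}
Let $\br$ be a spectral type and let $a\in\mathbb Z$. The variety $\cN(\br)$ is normal, irreducible and flat over $C^\ell$. There is a smooth quasi-projective morphism $M(\br,a)\to\cN(\br)$ of relative dimension
\[
 2r^2(g-1)+2+\ell r^2-\sum_ir_i^2 ,
\]
with an algebraic relative symplectic form, which has the following properties.
\begin{enumerate}
\item Every $b\in\cN(\br)$ determines normal forms at the points of $D_b$. The fiber over $b$ is the moduli space of stable connections of degree $a$ whose polar parts are conjugate to those of the normal forms. At a point with a non-resonant normal form, this condition is equivalent to being formally isomorphic to it.
\item Over the dense open set $B^{\rm reg}$, the connections have $\ell$ simple poles. Their residues are semisimple with multiplicities $\br^1,\dots,\br^\ell$.
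\item Over a dense open subset of every fiber of $\cN(\br)\to C^\ell$, the normal forms are unramified.
\end{enumerate}
Conversely, take arbitrary normal forms of rank $r$ at the points $t$ of a finite set $I$, with poles of order at most $m_t$, satisfying the Fuchs relation. Their moduli space is a fiber of $M(\br,a)\to\cN(\br)$ for some $\br$ with $\ell=\sum m_t$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:B}. By Proposition \ref{prop:unfold}(1), $\cN(\br)$ has a smooth covering by varieties $T$ which carry equidimensional local types. We normalize these types. By Proposition \ref{prop:unfold}(2), two of them are isomorphic at every closed point of $T\times_{\cN(\br)}T'$.

This fiber product is reduced, and the spaces of homomorphisms between the two types have constant dimension on it. So these spaces form a vector bundle, and an isomorphism at a point extends to a neighborhood. The two types therefore define the same subfunctor of the moduli of stable connections.

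By the proof of Theorem \ref{thm:exist}, these subfunctors are represented by quasi-affine morphisms. So they descend to a quasi-projective scheme $M(\br,a)$ over $\cN(\br)$. Theorems \ref{thm:smooth} and \ref{thm:symp} give smoothness, the dimension and the symplectic form. The form descends because it does not depend on the adapted frames.

Property (1) follows from Propositions \ref{prop:unfold}(2) and \ref{prop:formal}(2). Property (2) is Lemma \ref{lem:move}(3). Property (3) holds at the free points.

For the converse, take one exponent $\theta_\gamma$ for each Jordan block. For a block of size $k$ in $J_j$, it is the pull-back of $\theta_j$ to the variable $w_j^{1/k}$. Apply Proposition \ref{prop:realize}, and put $\Sigma=\bigsqcup\Sigma_\gamma$ and $r_i=\Sigma\cdot\sE_i>0$. By \eqref{eq:div}, the $r_i$ with $\kappa(i)=q$ have sum $r$.

If $p_{i'}$ is infinitely near to $p_i$, then $\kappa(i')\geq\kappa(i)$ and $r_{i'}\leq r_i$. Blow-ups at unrelated centers commute. So the centers can be ordered as in the definition of a spectral type. Then $\Sigma$ is a spectral germ, and $\Theta_\Sigma$ is conjugate to the given polar part by Corollary \ref{cor:jordan}.
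\end{proof}

\begin{remark}
In the converse, the $r_i$ are the multiplicities of the spectral germ at its infinitely near points. For a single exponent of ramification $r$ and $m=2$, the slope $1/r$ gives the partitions $(r-1,1)$ and $(1^r)$. The slope $2/5$ gives $(3,2)$ and $(1^5)$. For the generic exponents of \cite{In16} with distinct leading terms, all $r_i$ equal $1$. So these exponents, for all polar divisors of degree $\ell$, occur in one family.
\end{remark}

We now add parabolic structures.

\begin{theorem}\label{thm:par}
For each $t$ in a finite set $I$, let $\bnu_t=(\nu_{t,j},n_{t,j})_j$ be any formal datum of rank $r$, with pole order at most $m_t$. Let $\tau$ be the combination of the types $\tau(\bnu_t)$. Assume the Fuchs relation, and fix a weight $\balpha$. Put $\ell=\sum m_t$.

There are a normal irreducible variety $T$, flat over $C^\ell$, a point $o\in T$, and a smooth quasi-projective morphism $M\to T$ of relative dimension
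\[
 2r^2(g-1)+2+\sum_{t\in I}\Big(r^2+\Irr(\bnu_t)-\sum_jn_{t,j}^2\Big),
\]
with an algebraic relative symplectic form, such that the following hold.
\begin{enumerate}
\item The fiber over $o$ is the moduli space $M^{\balpha}(\tau,a)$ of $\balpha$-stable connections which are parabolic of type $\bnu_t$ at each $t$.
\item The general fiber is a moduli space of $\balpha$-stable connections with $\ell$ simple poles and residues in fixed semisimple conjugacy classes. The differences of distinct eigenvalues at a pole are non-constant functions on $T$.
\item Over a dense open subset of every fiber of $T\to C^\ell$, all the connections are unramified.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta_\gamma$ run through the distinct forms $\theta_{t,j}$ at each point $t$. Those at the same point are pairwise non-conjugate. Apply Proposition \ref{prop:realize} and then Lemma \ref{lem:move}. We obtain a base $T'$ and schemes $Z_\gamma$. Let $T$ be the product of $T'$ and an affine space with coordinates $x_{t,j}$, which vanish at $o$.

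After shrinking $T$, the divisor $D_T$ is a disjoint union of parts indexed by $I$. We treat one part, drop $t$ from the notation, and write $c=c_{q(t)}$. Let $\gamma(j)$ be the index with $\theta_{\gamma(j)}=\theta_j$, and put
\[
 N_\gamma=\sum_{\gamma(j)=\gamma}n_j,\qquad r_i=\sum_\gamma N_\gamma\,(\Sigma_\gamma\cdot\sE_i).
\]
Proposition \ref{prop:realize}(3) gives $r_{i(\gamma)}=N_\gamma$. It also shows that $Z_\gamma\cap\sE_{i(\gamma)}$ is a section lying over $c$. Let $\mathrm{ev}_\gamma\colon\cO_{Z_\gamma}\to\cO_T$ be evaluation on this section. Let $\Pi_\gamma$ be the polar part on $\cO_{Z_\gamma}$ with a simple pole at $c$ and residue $f\mapsto\mathrm{ev}_\gamma(f)\cdot1$. Define
\begin{gather*}
 W=\bigoplus_j\cO_{Z_{\gamma(j)}}\otimes U_j,\qquad
 W_k=\ker\Big(W\xrightarrow{\ \mathrm{ev}\ }\bigoplus_{j\leq k}\cO_T\otimes U_j\Big),\\
 \Lambda=\bigoplus_j(\vartheta+x_j\Pi_{\gamma(j)})\otimes1 .
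\end{gather*}
The filtration is the preimage of a flag of subbundles of $W|_c$. So $\dim\fq$ is constant, and $\fn$ consists of the simple poles at $c$ whose residues lower this flag. Thus we have a local type. By Proposition \ref{prop:formal}(1), its fiber at $o$ is isomorphic to $\tau(\bnu)$.

At a general point of $T$, the residue of $\vartheta+x_j\Pi_\gamma$ at $c$ agrees with that of $\vartheta$ on $\ker\mathrm{ev}_\gamma$. It acts on the quotient by $y_{i(\gamma)}+x_j$. So the residues of $\Lambda$ are semisimple. Their eigenvalues are the $y_{i(\gamma(j))}+x_j$, of multiplicity $n_j$, and the $y_i$ with $i$ different from all $i(\gamma)$, of multiplicity $r_i$.

The graded pieces of the flag then have disjoint spectra. Hence all elements of $\Lambda+\fn$ are conjugate, and the flag is determined by the residue. Moreover $\delta$ is the dimension of the product of the conjugacy classes, namely
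\[
 \delta_{\rm gen}=mr^2-\sum_ir_i^2+\sum_\gamma N_\gamma^2-\sum_jn_j^2 .
\]

At $o$, let $\fz\subset\fg$ be the centralizer of $\Lambda$. Lemma \ref{lem:hom} gives $\dim\fz\leq\sum r_i^2$. The form $\langle\Lambda,[\cdot,\cdot]\rangle$ is symplectic on $\fg/\fz$. Its rank on $\fq$ is therefore at least $\dim\fg/\fz-2\codim(\fq+\fz)$. This means that
\[
 \delta_o\geq\dim\fg/\fz+2\dim\fz/(\fz\cap\fq).
\]
The algebra $\fz$ contains $\prod_\gamma\mathfrak{gl}(N_\gamma)$. This product meets $\fq$ in a parabolic subalgebra of codimension $\frac12(\sum N_\gamma^2-\sum n_j^2)$. So $\delta_o\geq\delta_{\rm gen}$. Since $\rank\beta$ is lower semicontinuous and $T$ is irreducible, the type is equidimensional near $o$.

We now compute $\delta_{\rm gen}$. Two different Puiseux roots on the branches $\Sigma_\gamma$ differ either in $\phi$ or in $\mu$. Their difference $y^{(\alpha)}-y'^{(\beta)}$ thus has order $m-1$ minus the pole order of the corresponding difference of the $\phi$'s. Summing \eqref{eq:h} with the weights $N_\gamma N_{\gamma'}$ gives
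\[
 \sum_ir_i^2=(m-1)r^2-\Irr(\bnu)+\sum_\gamma N_\gamma^2 .
\]
So $\delta_{\rm gen}=r^2+\Irr(\bnu)-\sum n_j^2$.

Combine the types for all $t$, normalize, and shrink $T$. Theorems \ref{thm:exist}, \ref{thm:smooth} and \ref{thm:symp} give the family $M$ with (1) and (2).

For (3), take a point which is general in the fiber of $T\to B$ over a free point. There each $Z_\gamma$ is \'etale over $D$, by Lemma \ref{lem:move}(4), and this is an open condition. It makes every element of $\Lambda+\fn$ diagonal up to a simple pole. Lemma \ref{lem:split}, with all $e_j=1$ and $\mathfrak s=\fc^{>0}$, shows that such connections are unramified.
\end{proof}

\begin{remark}
Let $\lambda$ be the coordinate of $\mathbb A^1$ in \eqref{eq:normalize}. Both constructions then give smooth symplectic families of $\lambda$-connections over the product of the base with $\mathbb A^1$. In particular the degeneration also exists for Higgs bundles.
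\end{remark}

Let $\mathcal E$ be an algebraic connection of rank $r$ on $C\setminus I$, with formal completions $V_t$. Its index of rigidity is
\[
 (2-2g)r^2-\sum_{t\in I}\big(r^2+\Irr(\End V_t)-\dim\End_\nabla V_t\big).
\]
Let $m_t-1$ be the least integer which is at least the largest slope of $V_t$.

\begin{corollary}\label{cor:confluence}
Let $\mathcal E$ be irreducible. There are a smooth connected pointed curve $(S,o)$ and a family of connections on $C\times S$, with poles on a relative divisor $D$, such that $D_o=\sum m_t\,t$ and the member at $o$ extends $\mathcal E$. Outside a countable subset of $S$, the divisor is reduced and the member is irreducible, with the same index of rigidity as $\mathcal E$. No smaller multiplicities $m_t$ are possible.
\end{corollary}

\begin{proof}
Choose non-resonant normal forms of the $V_t$, with distinct exponents $\nu_j$ at each point, and extend $\mathcal E$ by these lattices. Refine each $U_j$ by the flag of images of the powers of $J_j$. The extension is then parabolic of types $\bnu_t$. The $n_{t,j}$ are the parts of the partitions dual to the Jordan types, so $\sum_jn_{t,j}^2=\dim\End_\nabla V_t$.

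By irreducibility we get a point of the fiber $M_o$ in Theorem \ref{thm:par}. The index of rigidity is $2$ minus the relative dimension. Take an irreducible \'etale neighborhood of this point in $M$ with a universal family. It dominates $T$, by smoothness. Let $S$ be the normalization of an irreducible curve in it through our point and two general points.

The eigenvalue differences in Theorem \ref{thm:par}(2) are non-constant on $S$. So they are non-integral outside a countable set. There the local monodromies are semisimple with the same multiplicities as the residues, and the index is again $2$ minus the relative dimension.

Invariant subsheaves of a given degree and a given rank between $1$ and $r-1$ form a closed subscheme of a relative Quot scheme. Its image in $S$ is closed and misses $o$, so it is finite. This gives irreducibility outside a countable set. The last assertion holds because a pole of order $m$ has slopes at most $m-1$.
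\end{proof}

\section*{Appendix}

We first show that the genericity assumption of \cite[Theorem 4.1]{In16} cannot be dropped without changing the moduli problem, as was done in Remark \ref{rem:companion}. Suppose that one block has ramification $e\geq2$ and $c_1=0$. We claim that the $2$-form of \cite{In16} is degenerate at every point.

Put $n=me-e\geq2$. As in the proof of \cite[Proposition 3.1]{In16}, identify the graded piece with $\CC[w]/(w^{me})$ so that the ramified structure is the standard one. Then $V_k=(w^k)$ and $L_k=(w^k)/(w^{k+n+1})$. Since $c_1=0$, the operator $y=z^m\overline\nabla/dz-c_0$ raises the $w$-adic order by at least $2$.

The map $u=\varepsilon_{n-1,0}$ raises the order by $n-1$. So $[y,u]$ maps each $V_k$ to zero in $L_k$. But $u$ is not $w$-linear on $L_0$, because $u(w)=0$ and $wu(1)=w^n$. Extend $u$ by zero on the other blocks and the other poles, and lift it to an endomorphism $\tilde u$ on an affine neighborhood $U_0$ of $D$. Take $U_1=C\setminus D$.

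Then $(\tilde u,-[\nabla,\tilde u],0)$ is a cocycle in the tangent complex of \cite{In16}. If it were a coboundary, $\tilde u$ would differ from a global horizontal parabolic endomorphism by a section which preserves the ramified structure. Such a global endomorphism is scalar, so this is impossible. On the other hand, $\Tr(v_0'\tilde u)$ is holomorphic on $U_0$ for every cocycle $(u',v_0',v_1')$, since $u$ preserves the $V_k$. By \eqref{eq:omega}, this non-zero tangent vector lies in the kernel of the form.

\medskip

We next show that the choice of lattice in Theorem \ref{thm:main} matters. There is a polar part of order two and rank $36$ which is not a fiber of any equidimensional type with $p=0$, over an irreducible base, whose general divisor is reduced. The example uses the nilpotent matrix of Nagornyi's proof \cite{Na} that conjugacy over local rings of length two is a wild problem.

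Consider pairs $(D,\Lambda)$ with $\deg D=2$ and $\Lambda$ a polar part on $\cO_D^r$. Let $Y_k$ be the set of pairs with $D$ reduced and with orbit dimension $k$. Only finitely many conjugacy classes have a given characteristic polynomial, so $\dim Y_k\leq k+2r+2$. A polar part of orbit dimension $k$ which unfolds lies in the closure of $Y_k$, together with its conjugates.

Let $r=4n$, and let $A_0$ be nilpotent with $n$ Jordan blocks of size $3$ and $n$ of size $1$. Let $\mathcal Z$ be its centralizer algebra, with radical $\mathcal J$. It is the algebra of $n\times n$ matrices over $\End_{\CC[y]}(\CC[y]/(y^3)\oplus\CC)$. Hence $\dim\mathcal Z/\mathcal J=2n^2$ and $\dim\mathcal J/\mathcal J^2=3n^2$.

For $f\in(\mathcal J/\mathcal J^2)^*$, choose a matrix $A_f$, linearly in $f$, with $\Tr(A_fu)=f(u)$ for $u\in\mathcal J$. Put $\Lambda_f=(A_0+zA_f)\,dz/z^2$. If $\Lambda_f$ and $\Lambda_{f'}$ are conjugate, then $A_{f'}=GA_fG^{-1}+[X,A_0]$ for some $G\in\mathcal Z^\times$ and some $X$. So $f$ and $f'$ are conjugate under $(\mathcal Z/\mathcal J)^\times$.

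Each orbit thus meets this family of dimension $3n^2$ in a set of dimension at most $2n^2$. If $k$ is the orbit dimension of the general $\Lambda_f$, these orbits fill a set of dimension at least $k+n^2$. For $n=9$ we have $n^2=81>74=2r+2$. Hence some $\Lambda_f$ does not unfold.

\end{document}
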